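\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\Hess}{\nabla^2}
\newcommand{\R}{\mathbb R}

\title[Complete stationary Einstein spacetimes in higher dimensions]{Nonexistence and Non-Splitting for Complete Stationary Einstein Spacetimes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^{n+1},g)$ be a geodesically complete spacetime with an everywhere timelike Killing field, and suppose that
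$$
\Ric_g=\lambda g,\qquad \lambda\ge0 .
$$
In dimension four, Anderson and B.-L.~Chen showed that $g$ is flat. In higher dimensions, Chen showed for \emph{static} spacetimes that $\lambda=0$ and that the universal cover splits off a timelike line. We determine what happens when staticity is dropped. We prove that $\lambda=0$ in every dimension if $M$ is globally hyperbolic, and in dimensions $n+1\le10$ with no causality assumption. The splitting, on the other hand, fails in every dimension $n+1\ge5$, and for $n+1\ge6$ it fails even among chronological spacetimes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns time-independent, singularity-free solutions of the vacuum Einstein equation
\begin{equation}\label{Einstein}
        \Ric_g=\lambda g .
\end{equation}
A spacetime $(M^{n+1},g)$ is a smooth connected Lorentzian manifold without boundary, of signature $(-,+,\dots,+)$, with $n\ge3$. We call it \emph{stationary} if it carries a Killing field $K$ which is timelike at every point, and \emph{static} if in addition $K^\perp$ is integrable. It is \emph{chronological} if it has no closed timelike curve.

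A classical theorem of Lichnerowicz \cite{Lichnerowicz} says that Minkowski space is the only complete, asymptotically flat, stationary Ricci-flat spacetime of dimension four. Anderson \cite{Anderson} removed the asymptotic condition: every geodesically complete, chronological, stationary Ricci-flat $4$-manifold is flat. Chen \cite{Chen} then removed the chronology condition and allowed any $\lambda\ge0$ in \eqref{Einstein}. Anti-de Sitter space shows that $\lambda<0$ cannot be allowed.

In higher dimensions, the product of a time axis with any complete Ricci-flat Riemannian manifold is a solution. As Chen points out, the most one can hope for is therefore a splitting theorem. He proved one in the static case \cite[Theorem~1.2]{Chen}; see also Case \cite{Case} and Reiris \cite{Reiris}. This leaves the following problem.

\begin{question}\label{question}
Let $(M^{n+1},g)$, $n\ge4$, be a geodesically complete stationary solution of \eqref{Einstein} with $\lambda\ge0$.
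\begin{enumerate}[label=\textup{(\alph*)}]
\item Must $\lambda$ vanish?
\item If $\lambda=0$, must the universal cover be a product $(\R\times N,-dt^2+g_N)$?
\end{enumerate}
\end{question}

The difficulty is the twist of $K$, which enters the Ricci tensor of the orbit space with a negative sign. Cortier and Minerbe \cite[Section~4]{CortierMinerbe} examined the higher-dimensional problem for $\lambda=0$. They observed that multiplying the orbit metric by $-g(K,K)$ restores the sign of the twist term. They also identified two obstacles: the resulting tensor is a Bakry--\'Emery tensor of the usual kind only for $n\le5$, and the Weitzenb\"ock formula for the twist involves the full curvature tensor. The other higher-dimensional results we know of require asymptotic conditions \cite{SOS} or compactness in space, as in \cite{GallowayVega} and \cite[Section~2]{Chen}.

\subsection{Main results}

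Our first theorem uses only two inequalities for the Ricci tensor. Both follow from \eqref{Einstein}.

\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$ be a geodesically complete spacetime with a timelike Killing field $K$. Suppose that, for some constant $\lambda$,
\begin{equation}\label{hyp}
        \Ric(\xi,\xi)\ge0\ \text{ for all null vectors }\xi,
        \qquad
        \Ric(K,K)\le\lambda\, g(K,K).
\end{equation}
If $n\le9$, or if $n$ is arbitrary and $(M,g)$ is globally hyperbolic, then $\lambda\le0$.
\end{theorem}

Nothing is assumed about the behaviour at infinity of the curvature, the norm of $K$, or its twist. The second theorem shows that the other half of the static result does not survive.

\begin{theorem}\label{thm:examples}
For every $n\ge4$ there is a simply connected, geodesically complete, stationary, Ricci-flat spacetime of dimension $n+1$ which is not isometric to a product $(\R\times N,-dt^2+g_N)$. For $n\ge5$ it can be chosen chronological.
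\end{theorem}

\begin{corollary}\label{cor:question}
The answer to Question \ref{question}\textup{(a)} is yes for globally hyperbolic spacetimes of any dimension, and for all spacetimes of dimension at most ten. The answer to Question \ref{question}\textup{(b)} is no in every dimension.
\end{corollary}

The cases that remain open are listed in Remark \ref{rem:open}.

\subsection{Idea of the proof}

Our strategy comes from H.~Zhang's work \cite{Zhang} on critical metrics of the $L^2$-norm of the scalar curvature. There one changes the metric conformally by a well-chosen power of a positive potential. If the new metric were incomplete, there would be a minimizing geodesic of finite new length and infinite old length, and this is excluded by a one-dimensional growth lemma. Completeness then makes a weighted maximum principle available. Conformal geodesics of this kind go back to Fischer-Colbrie \cite{FischerColbrie}; see also \cite{ShenYe,CMR,MMRS}.

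Suppose that \eqref{hyp} holds with $\lambda>0$, and put
\begin{equation}\label{defs}
        u=\sqrt{-g(K,K)},\qquad T=u^{-1}K,\qquad
        \hat g=g+2\,T^\flat\otimes T^\flat,\qquad h=u^2\hat g .
\end{equation}
The metric $\hat g$ is Riemannian, and $h$ induces on the orbit space the metric considered in \cite{CortierMinerbe}. On $K$-invariant functions the wave operator $\Box$ of $g$ acts as a weighted Laplacian. If $r$ is an invariant distance function of $h$ and $P=\Box r$, we show that
\begin{equation}\label{intro-Riccati}
        P'\le-2\lambda u-\frac{(P-2u')^2}{(n-1)u},
\end{equation}
where derivatives are taken along the gradient lines of $r$ with respect to $\hat g$-arclength. The last term has a sign in every dimension, so \eqref{intro-Riccati} can replace Bakry--\'Emery comparison. If $h$ is complete, then \eqref{intro-Riccati} and the inequality $\Box\log u\le-\lambda$ contradict the maximum principle.

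Everything thus depends on the completeness of $h$. For $n\le9$ it follows from a growth lemma for \eqref{intro-Riccati} along a single geodesic. For $n\ge10$ a single geodesic is not enough. However, the same lemma shows that if $h$ is incomplete, then the $h$-distance $\delta$ to infinity satisfies
$$
        \Box\delta\le-2\lambda\delta ,
$$
so that $\Box$ has a spectral gap on the orbit space. We play this against the causal structure. Let $\rho$ be the time that light needs to travel from a fixed orbit to a variable one and back. Global hyperbolicity makes $\rho$ proper, and the null energy condition gives $\Box\rho\le C/R$ outside a set of weighted volume $O(R^n)$. The spectral gap allows us to correct $\rho$ to a proper function which is superharmonic outside a compact set. Such a function cannot coexist with $\delta$.

\subsection{Organization}

The inequality \eqref{intro-Riccati} is derived in Section~\ref{sec:reduction} and analysed in Section~\ref{sec:growth}. Completeness of $h$ is proved in Section~\ref{sec:low} for $n\le9$, and in Section~\ref{sec:GH} for globally hyperbolic spacetimes. Section~\ref{sec:max} contains the maximum principle argument which concludes the proof of Theorem \ref{thm:main}. The examples are in Section~\ref{sec:examples}.

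\section{Reduction to a Riccati inequality}\label{sec:reduction}

In Sections \ref{sec:reduction} and \ref{sec:low}--\ref{sec:max}, $(M,g)$ is geodesically complete, $K$ is a timelike Killing field, and we assume, aiming at a contradiction, that \eqref{hyp} holds with
$$
        \lambda>0 .
$$
We use the notation \eqref{defs} and write $\varphi=\log u$. The symbols $\nabla$, $\Box$ and $\Ric$ refer to $g$. We need the following result.

\begin{proposition}[Chen {\cite[Section~3]{Chen}}]\label{prop:Chen}
If a spacetime with a timelike Killing field $K$ is geodesically complete, then $K$ is a complete vector field and the Riemannian metric $\hat g$ is complete.
\end{proposition}

Let $\Psi_t$ be the flow of $K$. It preserves $g$, $u$, $\hat g$ and $h$. A vector is \emph{horizontal} if it is orthogonal to $K$; on such vectors $\hat g=g$. A function on $M$ is \emph{invariant} if it is constant along the flow. For a smooth function $f$ on an open set, this will mean $Kf=0$.

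If $e$ is a horizontal unit vector, then $T\pm e$ are null, and \eqref{hyp} gives $\Ric(e,e)+\Ric(T,T)\ge0$. Hence
\begin{equation}\label{Ricbounds}
        \Ric(T,T)\le-\lambda,\qquad \Ric(e,e)\ge\lambda .
\end{equation}
The twist of $K$ is the skew form
$$
        \Omega(X,Y)=u^{-1}g(\nabla_XK,Y),\qquad X,Y\text{ horizontal}.
$$
We put $|\Omega|^2=\sum_{i,j}\Omega(e_i,e_j)^2$ in a horizontal orthonormal frame. By skew-symmetry,
\begin{equation}\label{skew}
        2|\Omega(e,\cdot)|^2\le|\Omega|^2
\end{equation}
for every horizontal unit vector $e$.

\begin{lemma}\label{lem:basic}
One has
\begin{equation}\label{boxphi}
        \Box\varphi=\Ric(T,T)-|\Omega|^2\le-\lambda .
\end{equation}
If $f$ is smooth and invariant and $X$ is horizontal, then
\begin{equation}\label{HessT}
        \Hess f(T,T)=-g(\nabla f,\nabla\varphi),\qquad
        \Hess f(X,T)=-\Omega(X,\nabla f).
\end{equation}
In particular, $\Box f\ge0$ at a local minimum of $f$.
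\end{lemma}

\begin{proof}
The Killing equation gives $\nabla_TK=\nabla u$ and $g(\nabla_XK,T)=-Xu$. Thus the full contraction of $\nabla K$ with itself equals $u^2|\Omega|^2-2|\nabla u|^2$, and Bochner's formula for Killing fields reads
$$
        -\tfrac12\Box u^2=u^2|\Omega|^2-2|\nabla u|^2-\Ric(K,K).
$$
Since $\frac12\Box u^2=u^2\Box\varphi+2|\nabla u|^2$, this is \eqref{boxphi}.

Differentiating $g(\nabla f,K)=0$ gives $\Hess f(Y,K)=-g(\nabla f,\nabla_YK)$ for every $Y$, which implies \eqref{HessT}. At a local minimum, $\Hess f$ is positive semidefinite and $\Hess f(T,T)=0$, so its $g$-trace is nonnegative.
\end{proof}

Let $f$ be continuous and invariant. We say that $\Box f\le a$ at $p$ \emph{in the barrier sense} if, for every $\eta>0$, there is a smooth invariant function $\tilde f\ge f$ near $p$ with $\tilde f(p)=f(p)$ and $\Box\tilde f(p)\le a+\eta$. Such inequalities can be added. By Lemma \ref{lem:basic}, $a\ge0$ whenever $p$ is a local minimum point of $f$.

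\begin{proposition}\label{prop:Riccati}
Let $r$ be a smooth invariant function on an open set, with $|\nabla r|=u$. Put $P=\Box r$, and let a prime denote differentiation along $e=\nabla r/u$. Then
$$
        P'\le-2\lambda u-\frac{(P-2u')^2}{(n-1)u}.
$$
\end{proposition}

\begin{proof}
Complete $e_1=e$ to a horizontal orthonormal frame, and let $B$ be the restriction of $\Hess r$ to the span of $e_2,\dots,e_n$. From $|\nabla r|=u$ and \eqref{HessT},
$$
        \Hess r(e,\cdot)=du,\qquad \Hess r(T,T)=-u',\qquad \Hess r(e_i,T)=u\,\Omega(e,e_i).
$$
Therefore $P=2u'+\operatorname{tr}B$, and the full Lorentzian contraction of $\Hess r$ with itself is
\begin{align*}
        g(\Hess r,\Hess r)
        &=(u')^2-2u^2|\Omega(e,\cdot)|^2+\bigl(2|\nabla u|^2-(u')^2\bigr)+|B|^2\\
        &=2|\nabla u|^2-2u^2|\Omega(e,\cdot)|^2+|B|^2 .
\end{align*}
Bochner's formula for $r$ is
$$
        u^2\Box\varphi+2|\nabla u|^2=\tfrac12\Box|\nabla r|^2=g(\Hess r,\Hess r)+uP'+u^2\Ric(e,e).
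$$
Inserting \eqref{boxphi}, we get
$$
        uP'=u^2\bigl(\Ric(T,T)-\Ric(e,e)\bigr)-u^2\bigl(|\Omega|^2-2|\Omega(e,\cdot)|^2\bigr)-|B|^2 .
$$
Now use \eqref{Ricbounds}, \eqref{skew} and $|B|^2\ge(P-2u')^2/(n-1)$.
\end{proof}

\section{A one-dimensional growth lemma}\label{sec:growth}

The inequality of Proposition \ref{prop:Riccati} remains true if $n-1$ is replaced by a larger number. We fix
\begin{equation}\label{mkappa}
        m=\max\{n-1,8\},\qquad \kappa=\frac4m\le\frac12 .
\end{equation}
Considering separately the cases $u\le1$ and $u>1$, one sees that
\begin{equation}\label{elementary}
        u^{\kappa-1}\ge1-u\qquad\text{for all }u>0 .
\end{equation}

\begin{lemma}[Growth lemma]\label{lem:growth}
Let $\lambda>0$, and let $u>0$ and $P$ be $C^1$ functions of $s$ on an interval $I$, such that
\begin{equation}\label{ODE}
        P'\le-2\lambda u-\frac{(P-2u')^2}{mu}.
\end{equation}
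\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $a<b$ in $I$,
$$
        P(b)\le m\,u(b)^\kappa\left(\int_a^b u^{\kappa-1}\,ds\right)^{-1}.
$$
\item If $m=8$ and $I=[a,\infty)$, then $\int_a^\infty u\,ds=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P$ is decreasing. Wherever $P\ne0$,
\begin{equation}\label{monotone}
        \left(\frac{u^\kappa}{P}\right)'
        \ge\frac{u^{\kappa-1}}{mP^2}\Bigl(4Pu'+(P-2u')^2\Bigr)
        =\frac{u^{\kappa-1}}{mP^2}\Bigl(P^2+4(u')^2\Bigr)
        \ge\frac{u^{\kappa-1}}m .
\end{equation}
In (i) we may assume $P(b)>0$. Then $P>0$ on $[a,b]$, and it suffices to integrate \eqref{monotone}.

If $m=8$, then
$$
        \left(\frac Pu\right)'
        \le-2\lambda-\frac{(P-2u')^2+8Pu'}{8u^2}
        =-2\lambda-\frac{(P+2u')^2}{8u^2}\le-2\lambda .
$$
So in case (ii), $P<0$ on some half-line $[s_0,\infty)$. By \eqref{elementary} and \eqref{monotone},
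$$
        (S-s_0)-\int_{s_0}^S u\,ds\le\int_{s_0}^Su^{\kappa-1}\,ds\le\frac{m\,u(s_0)^\kappa}{|P(s_0)|}
$$
for every $S>s_0$. Letting $S\to\infty$ proves (ii).
\end{proof}

\section{Completeness of the conformal metric for \texorpdfstring{$n\le9$}{n<=9}}\label{sec:low}

Without a causality assumption the orbit space need not be a manifold, so we work on $M$. The two lemmas of this section hold in every dimension. Set
$$
        d(p,q)=\inf_{t\in\R}d_h(p,\Psi_tq).
$$
This is a continuous pseudodistance, invariant in each variable. A \emph{segment} is an $h$-unit-speed $h$-geodesic $\sigma:[0,L]\to M$ with $d(\sigma(0),\sigma(L))=L>0$. Subarcs and reversals of segments are segments. By the first variation formula, segments are horizontal. We write $\ell$ for $h$-arclength and $s$ for $\hat g$-arclength, so that
$$
        d\ell=u\,ds .
$$

Fix $o\in M$, and consider the invariant open sets
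$$
        U_j=\bigcup_{t\in\R}\Psi_t\bigl(B^{\hat g}_j(o)\bigr),\qquad j=1,2,\dots,
$$
which exhaust $M$. Closed $\hat g$-balls are compact by Proposition \ref{prop:Chen}. This has two consequences.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item The function $\varphi$ is bounded on $\overline{U_j}$, so $h$ and $\hat g$ are uniformly equivalent there.
\item A continuous invariant function on a nonempty closed invariant set $A\subset M$ with $A\subset U_j$ attains its minimum.
\end{enumerate}
By Lemma \ref{lem:basic}, $\varphi$ has no local minimum. Hence $U_j\ne M$ for every $j$. Define
$$
        \delta_j(p)=d_h(p,M\setminus U_j),\qquad
        \delta(p)=\lim_{j\to\infty}\delta_j(p)\in(0,\infty].
$$
The sequence $\delta_j$ is nondecreasing, and $|\delta_j(p)-\delta_j(q)|\le d(p,q)$. Thus either $\delta\equiv\infty$, or $\delta$ is a finite, positive, continuous invariant function with
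\begin{equation}\label{Lip}
        |\delta(p)-\delta(q)|\le d(p,q).
\end{equation}
The next lemma is an equivariant form of the limiting-geodesic construction in \cite{FischerColbrie} and \cite[Lemma~4.1]{Zhang}.

\begin{lemma}[Short rays of infinite $\hat g$-length]\label{lem:ray}
If $h$ is complete, then $\delta\equiv\infty$. If $h$ is incomplete, then $\delta$ is finite, and from every $p\in M$ there issues an $h$-unit-speed geodesic $\sigma:[0,\delta(p))\to M$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every compact subarc of $\sigma$ is a segment, and $\delta(\sigma(\ell))=\delta(p)-\ell$;
\item $\sigma$ has infinite $\hat g$-length.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ is complete, each closed $h$-ball is compact and so lies in some $U_j$. Hence $\delta\equiv\infty$. Conversely, if $\delta\equiv\infty$, all curves from $o$ of $h$-length at most $R$ stay in one $U_j$. By (C1) they stay in a compact set, and so $h$ is complete.

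Suppose now that $\delta$ is finite, and take $j$ so large that $p\in U_j$. Consider a minimizing sequence of curves from $p$ to $M\setminus U_j$, each stopped at its first exit from $U_j$. By (C1) these curves stay in a compact set. Hence there is a minimizer $\sigma_j:[0,\delta_j(p)]\to M$, which is an $h$-unit-speed geodesic. It satisfies $\delta_j(\sigma_j(\ell))=\delta_j(p)-\ell$, and it is a segment because $M\setminus U_j$ is invariant.

Pass to a subsequence along which the initial velocities converge. Given $\ell_0<\delta(p)$, choose $k$ with $\delta_k(p)>\ell_0$. For $j\ge k$ the arcs $\sigma_j([0,\ell_0])$ lie in $U_k$, and hence in a fixed compact set. So the limit geodesic $\sigma$ is defined on $[0,\delta(p))$, and (i) follows by passing to the limit.

If $\sigma$ had finite $\hat g$-length, it would converge as $\ell\to\delta(p)$, and would extend as an $h$-geodesic beyond $\delta(p)$. By continuous dependence on initial data, the points $\sigma_j(\delta_j(p))$ would then converge in $M$. This is impossible, because $\sigma_j(\delta_j(p))\notin U_j$.
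\end{proof}

Next we adapt Calabi's barriers \cite{Calabi} to the pseudodistance $d$.

\begin{lemma}[Invariant barriers]\label{lem:barrier}
Let $\sigma:[0,L]\to M$ be a segment and $0<\varepsilon<\ell\le L$. The formula
\begin{equation}\label{rtilde}
        \tilde r\bigl(\Psi_t(\exp^h_{\sigma(\varepsilon)}X)\bigr)=\varepsilon+|X|_h ,
\end{equation}
with $t$ close to $0$ and $X$ horizontal and close to $(\ell-\varepsilon)\dot\sigma(\varepsilon)$, defines a smooth invariant function near $\sigma(\ell)$. It satisfies
$$
        \tilde r\ge d(\sigma(0),\cdot),\qquad \tilde r(\sigma(\ell))=\ell,\qquad |\nabla\tilde r|=u .
$$
The function $P=\Box\tilde r(\sigma(\ell))$ is smooth in $\ell\in(\varepsilon,L]$, and as a function of $s$ it satisfies \eqref{ODE}. In particular,
\begin{equation}\label{Pdecay}
        \frac{dP}{d\ell}\le-2\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\sigma$ slightly, and exponentiate a frame along $\sigma$ orthogonal to $K$ and $\dot\sigma$. This gives an immersion $\iota$ of $\Sigma=(-\eta,L+\eta)\times B^{n-1}_\eta$ into $M$, transverse to $K$, which maps the curve $c(\ell)=(\ell,0)$ to $\sigma$. The map $\Phi(t,y)=\Psi_t(\iota(y))$ is a local diffeomorphism from $\R\times\Sigma$ to $M$, and
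$$
        \Phi^*g=-u^2(dt+\theta)^2+g_\Sigma,\qquad
        \Phi^*h=u^4(dt+\theta)^2+h_\Sigma,\qquad h_\Sigma=u^2g_\Sigma,
$$
for a $1$-form $\theta$ and a Riemannian metric $g_\Sigma$ on $\Sigma$.

Curves in $(\Sigma,h_\Sigma)$ lift to horizontal curves of the same $h$-length, and geodesics lift to geodesics. Hence $d(\iota(y),\iota(y'))\le d_{h_\Sigma}(y,y')$. Since $\sigma$ is a segment, $c|_{[0,L]}$ is a minimizing unit-speed geodesic of $h_\Sigma$. As $\varepsilon>0$, no point of $c((\varepsilon,L])$ is conjugate to $c(\varepsilon)$ along $c$.

The exponential map of $h_\Sigma$ at $c(\varepsilon)$ is thus nonsingular and injective on the compact set $[0,L-\varepsilon]\,\dot c(\varepsilon)$, so it is a diffeomorphism on a neighbourhood of that set. The function $\varepsilon+|\exp_{c(\varepsilon)}^{-1}|$ is smooth near $c((\varepsilon,L])$ and is at least $d_{h_\Sigma}(c(0),\cdot)$. Its $h_\Sigma$-gradient has unit length and equals $\dot c$ along $c$. Regard it as a $t$-independent function on $\R\times\Sigma$. Its gradient for $\Phi^*g$ has length $u$, so the local computation of Proposition \ref{prop:Riccati} applies to it. Composing it with the local inverse of $\Phi$ at $(0,c(\ell))$ gives the function \eqref{rtilde}, and all the assertions follow.
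\end{proof}

\begin{proposition}\label{prop:low}
If $n\le9$, then $h$ is complete.
\end{proposition}

\begin{proof}
Suppose not. Let $\sigma$ be the ray from $o$ given by Lemma \ref{lem:ray}, and fix $0<\varepsilon<\delta(o)/2$. Since \eqref{rtilde} does not involve $L$, Lemma \ref{lem:barrier} provides a solution $P$ of \eqref{ODE} along all of $\sigma|_{[2\varepsilon,\delta(o))}$. Here $m=8$, and $s$ ranges over a half-line by Lemma \ref{lem:ray}(ii). Lemma \ref{lem:growth}(ii) gives $\int u\,ds=\infty$. But this integral is the $h$-length $\delta(o)-2\varepsilon$.
\end{proof}

\section{Completeness of the conformal metric under global hyperbolicity}\label{sec:GH}

We begin with a consequence of incompleteness which holds in all dimensions.

\begin{lemma}\label{lem:delta}
If $h$ is incomplete, then $\Box\delta\le-2\lambda\delta$ on $M$ in the barrier sense.
\end{lemma}

\begin{proof}
Let $\sigma$ be the ray from $p$ given by Lemma \ref{lem:ray}, and let $0<\ell_1<\ell_2<\ell_3<\delta(p)$. Apply Lemma \ref{lem:barrier} to the reversal of $\sigma|_{[0,\ell_3]}$, with $\varepsilon=(\ell_3-\ell_2)/2$. We obtain a function $\tilde r$ near $p$. By \eqref{Lip} and Lemma \ref{lem:ray}(i), the function $\delta(\sigma(\ell_3))+\tilde r$ lies above $\delta$ and agrees with it at $p$.

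Use Lemma \ref{lem:growth}(i) on the arc from $\sigma(\ell_2)$ to $\sigma(\ell_1)$, and \eqref{Pdecay} on the arc from $\sigma(\ell_1)$ to $p$. This gives
$$
        \Box\tilde r(p)\le-2\lambda\ell_1+m\,u(\sigma(\ell_1))^\kappa
        \left(\int_{\sigma|_{[\ell_1,\ell_2]}}u^{\kappa-1}\,ds\right)^{-1}.
$$
By \eqref{elementary}, the integral is at least $L_{\hat g}(\sigma|_{[\ell_1,\ell_2]})-\delta(p)$, which tends to infinity as $\ell_2\to\delta(p)$. It remains to choose first $\ell_1$, and then $\ell_2$, close to $\delta(p)$.
\end{proof}

For the rest of this section, $(M,g)$ is globally hyperbolic and time-oriented by $K$. It has a smooth spacelike Cauchy hypersurface $N$ \cite{BernalSanchez}. Each orbit of $K$ is an inextendible timelike curve, and so meets $N$ exactly once. The flow therefore identifies $M$ with $\R\times N$, with
\begin{equation}\label{standard}
        K=\partial_t,\qquad g=-u^2(dt+\theta)^2+g_N .
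\end{equation}
Here $g_N$ is a Riemannian metric on $N$, and $u|\theta|_{g_N}<1$ because $N$ is spacelike. Let $\pi:M\to N$ be the projection. Invariant functions are functions on $N$, and on them
\begin{equation}\label{boxN}
        \Box f=u^{-1}\Div_{g_N}(u\nabla f).
\end{equation}
This operator is elliptic, and symmetric with respect to $d\mu=u\,dV_{g_N}$. The manifold $N$ is noncompact, since $\varphi$ has no minimum.

We use the following standard facts \cite[Sections~4.2, 4.5 and 6.6]{HawkingEllis}. The sets $J^\pm(p)$ are closed, and $J^+(p)\cap J^-(q)$ is compact. Every point $q\ne p$ of $J^+(p)\setminus I^+(p)$ is reached from $p$ by a null geodesic. A future null geodesic from $p$ lies in $I^+(p)$ after it has passed a conjugate point. Finally, let $\mathcal A(\tau)$ be the cross-sectional area element of a light cone along a generator, where $\tau$ is an affine parameter vanishing at the vertex. By Raychaudhuri's equation and the first condition in \eqref{hyp}, $\mathcal A^{1/(n-1)}$ is concave up to the first conjugate point. In that range the expansion therefore satisfies
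\begin{equation}\label{Raychaudhuri}
        \frac{d}{d\tau}\log\mathcal A\le\frac{n-1}\tau .
\end{equation}

The function in the next lemma is the symmetrized Fermat distance. Its relation to global hyperbolicity is well known \cite{CJS}.

\begin{lemma}[Round-trip time]\label{lem:radar}
There are a continuous proper function $\rho:N\to[0,\infty)$, a constant $C$, and an increasing family of compact sets $A_R$, $R>0$, with union $N$, such that
$$
        \mu(A_R)\le CR^n,
        \qquad
        \Box\rho\le\frac{2(n-1)}R\quad\text{on }N\setminus A_R
$$
in the barrier sense.
\end{lemma}

\begin{proof}
\emph{Step 1: the function $\rho$.} Fix $p_0=(0,y_0)$ and put
$$
        \rho_+(y)=\inf\{t:(t,y)\in J^+(p_0)\},\qquad
        \rho_-(y)=\inf\{t:(-t,y)\in J^-(p_0)\},\qquad
        \rho=\rho_++\rho_- .
$$
By \eqref{standard}, $\rho_\pm(y)$ is the infimum of $\int(u^{-1}|\dot c|_{g_N}\mp\theta(\dot c))$ over curves $c$ from $y_0$ to $y$. Hence $\rho_\pm$ are finite, nonnegative and continuous. Since $J^\pm(p_0)$ are closed and $I^\pm(p_0)$ are open,
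\begin{equation}\label{onthecone}
        (\pm\rho_\pm(y),y)\in J^\pm(p_0)\setminus I^\pm(p_0).
\end{equation}
If $\rho(y)\le a$, then $(\rho_+(y),y)$ lies in the compact set $J^+(p_0)\cap J^-(\Psi_ap_0)$. Thus $\rho$ is proper.

\emph{Step 2: the sets $A_R$.} For $\omega$ in the horizontal unit sphere $S^{n-1}$ at $p_0$, let $\gamma_\omega$ be the null geodesic with initial velocity $(T+\omega)/u(p_0)$. Then $g(\dot\gamma_\omega,K)\equiv-1$. Put
$$
        E(\tau,\omega)=\pi(\gamma_\omega(\tau)),\qquad
        Z_R=\{(\tau,\omega)\in[0,R]\times S^{n-1}:\gamma_\omega(\tau)\notin I^+(p_0)\},
$$
and $A_R^+=E(Z_R)$. By geodesic completeness, $Z_R$ and $A_R^+$ are compact. By \eqref{onthecone}, the sets $A_R^+$ cover $N$.

Let $J_1,\dots,J_{n-1}$ be the Jacobi fields obtained by varying $\omega$ in orthonormal directions. They are orthogonal to $\dot\gamma_\omega$. The pullback of $d\mu$ by $\pi$ is the contraction of $dV_g$ with $K$, so the Jacobian of $E$ with respect to $\mu$ is
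\begin{equation}\label{Jacobian}
        \bigl|dV_g(K,\dot\gamma_\omega,J_1,\dots,J_{n-1})\bigr|
        =|g(K,\dot\gamma_\omega)|\,\sqrt{\det g(J_i,J_k)}=\mathcal A(\tau).
\end{equation}
For $(\tau,\omega)\in Z_R$ there is no conjugate point in $(0,\tau)$, and concavity gives $\mathcal A(\tau)\le(\tau/u(p_0))^{n-1}$. The area formula yields $\mu(A_R^+)\le CR^n$. Define $A_R^-$ in the same way from the past light cone, and set $A_R=A_R^+\cup A_R^-$.

\emph{Step 3: barriers.} Let $y\notin A_R$. By \eqref{onthecone}, $(\rho_+(y),y)=\gamma(\tau)$ for some $\gamma=\gamma_\omega$ and some $\tau>R$. Choose $0<\varepsilon<\tau-R$. No point $\gamma(\tau')$ with $\varepsilon<\tau'\le\tau$ is conjugate to $\gamma(\varepsilon)$. Otherwise, following $\gamma$ backwards from $\gamma(\tau')$, we would get $p_0\in I^-(\gamma(\tau'))$, and hence $\gamma(\tau)\in I^+(p_0)$.

Formula \eqref{Jacobian}, applied with vertex $\gamma(\varepsilon)$, shows that the sheet of the future light cone of $\gamma(\varepsilon)$ through $\gamma(\tau)$ is a smooth graph $\{t=f_+\}$ over a neighbourhood of $y$. This graph lies in $J^+(p_0)$. So $f_+\ge\rho_+$, with equality at $y$.

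The vector field $\nabla(f_+-t)$ is normal to this null hypersurface and to all its time translates, and its inner product with $K$ is $-1$. It is therefore the velocity field of their affinely parametrized generators, and its divergence is their expansion. By \eqref{Raychaudhuri},
$$
        \Box(f_+-t)\le\frac{n-1}{\tau-\varepsilon}\le\frac{n-1}R
$$
at $\gamma(\tau)$. The left-hand side is independent of $t$, so this holds on the whole orbit over $y$. Reversing time, we find a smooth $f_-\ge\rho_-$ near $y$, with equality at $y$, such that $\Box(f_-+t)\le(n-1)/R$ on that orbit. The sum $f_++f_-$ is the required barrier.
\end{proof}

The proof below combines Barta's eigenvalue bound with Khas'minskii's test for parabolicity; see \cite{Grigoryan} for the latter. We include the short arguments.

\begin{proposition}\label{prop:GH}
If $(M,g)$ is globally hyperbolic, then $h$ is complete.
\end{proposition}

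\begin{proof}
Suppose not, so that Lemma \ref{lem:delta} applies. Let $D\Subset N$ be a smooth domain, and let $\psi>0$ be its first Dirichlet eigenfunction, with $\Box\psi=-\nu\psi$. The quotient $\psi/\delta$ attains a maximum $a>0$ at an interior point $y$. Then $a\delta-\psi$ has minimum value zero at $y$, so
$$
        0\le-2\lambda a\delta(y)+\nu\psi(y)=(\nu-2\lambda)\psi(y).
$$
Hence $\nu\ge2\lambda$, that is,
\begin{equation}\label{gap}
        2\lambda\int_D f^2\,d\mu\le\int_D|\nabla f|^2\,d\mu
        \qquad\text{for all }f\in H^1_0(D).
\end{equation}

Let $\rho$ and $A_R$ be as in Lemma \ref{lem:radar}. For $k\ge1$ choose a continuous function $0\le\eta_k\le1$, equal to $1$ on $A_{2^k}$, with $\int\eta_k\,d\mu\le\mu(A_{2^k})+1$. Then $\|\eta_k\|_{L^{2n}(\mu)}\le C2^{k/2}$. Hence
$$
        F_0=4(n-1)\sum_{k\ge1}2^{-k}\eta_k
$$
is continuous and belongs to $L^{2n}(\mu)$. Using a partition of unity, choose a smooth $F\ge F_0$ in $L^{2n}(\mu)$. On $A_{2^k}\setminus A_{2^{k-1}}$, Lemma \ref{lem:radar} gives $\Box\rho\le4(n-1)2^{-k}$. Consequently, in the barrier sense,
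\begin{equation}\label{boxrho}
        \Box\rho\le F\qquad\text{on }N\setminus A_1 .
\end{equation}

Exhaust $N$ by smooth domains $D_j$, and solve $\Box v_j=-F$ in $D_j$ with $v_j=0$ on $\partial D_j$. By the maximum principle, the $v_j$ are nonnegative and nondecreasing in $j$. Multiplying by $v_j^{2n-1}$ and using \eqref{gap}, we obtain
$$
        \frac{2\lambda(2n-1)}{n^2}\int_{D_j}v_j^{2n}\,d\mu
        \le\frac{2n-1}{n^2}\int_{D_j}|\nabla (v_j^n)|^2\,d\mu
        =\int_{D_j}Fv_j^{2n-1}\,d\mu .
$$
By H\"older's inequality, the $v_j$ are bounded in $L^{2n}(\mu)$. By interior elliptic estimates, they converge to a smooth function $v\ge0$ on $N$ with $\Box v=-F$.

For $\varepsilon>0$, the function $\delta+\varepsilon(\rho+v)$ is positive and proper on $N$, so it attains its minimum. By Lemma \ref{lem:delta} and \eqref{boxrho},
$$
        \Box\bigl(\delta+\varepsilon(\rho+v)\bigr)\le-2\lambda\delta<0\qquad\text{on }N\setminus A_1
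$$
in the barrier sense. The minimum is therefore attained in $A_1$, and $\delta+\varepsilon(\rho+v)\ge\min_{A_1}\delta$ on $N$. Letting $\varepsilon\to0$, we see that $\delta$ attains a global minimum. This contradicts Lemma \ref{lem:delta}.
\end{proof}

\section{A maximum principle and completion of the proof of Theorem \ref{thm:main}}\label{sec:max}

We are still assuming $\lambda>0$. Under either hypothesis of Theorem \ref{thm:main}, $h$ is complete by Propositions \ref{prop:low} and \ref{prop:GH}. We now derive a contradiction from this.

Put $r=d(o,\cdot)$. Since $\delta\equiv\infty$ by Lemma \ref{lem:ray}, every sublevel set of $r$ lies in some $U_j$. In particular, $u$ and $u^{-1}$ are bounded on each such set.

Let $r(p)\ge1$. By completeness of $h$, a minimizing $h$-geodesic $\sigma$ joins the closure of the orbit of $o$ to $p$. It is a segment of length $r(p)$, and $d(\sigma(0),\cdot)=r$. Apply Lemma \ref{lem:barrier} with $\varepsilon=1/4$. The arc $\sigma([1/2,1])$ lies in $\{r\le1\}$, so Lemma \ref{lem:growth}(i) gives
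$$
        P\big|_{\ell=1}\le m\,u(\sigma(1))^\kappa\left(\int_{1/2}^1u^{\kappa-2}\,d\ell\right)^{-1}\le C_0,
$$
with $C_0>0$ independent of $p$. By \eqref{Pdecay}, the barrier $\tilde r$ for $r$ at $p$ satisfies
\begin{equation}\label{comparison}
        |\nabla\tilde r|=u,\qquad \Box\tilde r(p)\le C_0-2\lambda\bigl(r(p)-1\bigr).
\end{equation}

Choose a smooth function $\chi$ with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,2]$, and $\chi(r)=r-3$ for $r\ge4$. Put $f=\chi(r)$. Near a given point $p$, let $\tilde f=0$ if $r(p)<2$, and $\tilde f=\chi(\tilde r)$ otherwise. Then $\tilde f\ge f$, with equality at $p$. In the second case $\Box\tilde f=\chi'\Box\tilde r+\chi''u^2$. By \eqref{comparison}, there are constants $C_1,R_1>0$, independent of $p$, such that
\begin{equation}\label{fbarrier}
        |\nabla\tilde f|\le u,\qquad
        \Box\tilde f(p)\le
        \begin{cases}
        C_1&\text{if }f(p)<R_1,\\
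        0&\text{if }f(p)\ge R_1 .
        \end{cases}
\end{equation}

For $R>R_1$, consider the function
$$
        w=\varphi-\log(R-f)\qquad\text{on }\{f<R\}.
$$
Its sublevel set $\{w\le w(o)\}=\{Ru\le u(o)(R-f)\}$ is closed in $M$, invariant, and contained in some $U_j$. By (C2), $w$ attains its minimum at some point $p$, and there
\begin{equation}\label{atmin}
        \frac{u(p)}{R-f(p)}\le\frac{u(o)}R .
\end{equation}
The smooth invariant function $\varphi-\log(R-\tilde f)$ also has a local minimum at $p$. Lemma \ref{lem:basic}, \eqref{fbarrier} and \eqref{atmin} give, at $p$,
$$
        0\le\Box\varphi+\frac{\Box\tilde f}{R-f}+\frac{|\nabla\tilde f|^2}{(R-f)^2}
        \le-\lambda+\frac{C_1}{R-R_1}+\frac{u(o)^2}{R^2}.
$$
For large $R$ this contradicts $\lambda>0$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Complete stationary vacuum spacetimes that do not split}\label{sec:examples}

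For a $2$-form $F$ we write $|F|^2=F_{ij}F^{ij}$. A metric $-u^2(dt+\theta)^2+g_N$ with $t$-independent data and $F=d\theta$ is Ricci-flat if and only if, on $(N,g_N)$,
\begin{equation}\label{reduced}
        \frac{\Delta u}{u}=-\frac{u^2}4|F|^2,\qquad
        d*(u^3F)=0,\qquad
        R_{ij}-\frac{\nabla_i\nabla_ju}u=-\frac{u^2}2F_{ik}F_j{}^k ;
\end{equation}
see \cite[Section~2.3]{Chen} or \cite[Section~4]{CortierMinerbe}.

The first metric below is obtained from Minkowski space by an Ehlers-type transformation of Maison \cite{Maison}. The second belongs to the family of Brinkmann waves studied in \cite{GibbonsPope}. We make no claim of novelty for their local forms; what we need are their global properties.

\begin{proposition}\label{prop:five}
On $\R^5=\R^3_{t,x,y}\times\R^2$, with polar coordinates $(r,\vartheta)$ on the last factor, let $V=1+r^2$ and
\begin{equation}\label{g5}
        g=-V^{-1}(dt+2x\,dy)^2+V\,(dx^2+dy^2+dr^2)+r^2d\vartheta^2 .
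\end{equation}
Then $g$ is smooth, Ricci-flat and geodesically complete. The Killing field $\partial_t$ is everywhere timelike, and $g$ has a closed timelike curve.
\end{proposition}

\begin{proof}
Smoothness follows from $V\,dr^2+r^2d\vartheta^2=(dr^2+r^2d\vartheta^2)+(r\,dr)^2$. Clearly $\partial_t$ is a timelike Killing field, with $u=V^{-1/2}$ and $F=2\,dx\wedge dy$.

It suffices to check \eqref{reduced} for $r>0$. The form $*(u^3F)$ is a function of $r$ times $dr\wedge d\vartheta$, so it is closed. On functions of $r$, the operator \eqref{boxN} is $\Box f=(Vr)^{-1}\partial_r(r\,\partial_rf)$. Hence
\begin{equation}\label{boxes}
        \Box\log r=0,\qquad \Box\log V^{1/2}=2V^{-3}.
\end{equation}
Since $\Delta u/u=\Box\log u=-2V^{-3}$ and $u^2|F|^2=8V^{-3}$, the first equation in \eqref{reduced} holds.

For the third, write $g_N=ds^2+b_1^2dx^2+b_2^2dy^2+b_3^2d\vartheta^2$, where $ds=V^{1/2}dr$, $b_1=b_2=V^{1/2}$ and $b_3=r$. Both sides are diagonal in the associated orthonormal frame. In the directions $x,y,\vartheta$ the left-hand side equals $-\Box\log b_i$. By \eqref{boxes} these values are $-2V^{-3}$, $-2V^{-3}$ and $0$, which agree with the right-hand side. In the radial direction the right-hand side vanishes, and the left-hand side is
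$$
        -\frac{u_{ss}}u-2\frac{(b_1)_{ss}}{b_1}-\frac{(b_3)_{ss}}{b_3}
        =-\frac{3r^2-1}{V^3}-\frac{2(1-r^2)}{V^3}+\frac{1+r^2}{V^3}=0 .
$$
Thus $g$ is Ricci-flat.

Along a geodesic $\gamma$, the quantities $E=V^{-1}(\dot t+2x\dot y)$ and $c=g(\dot\gamma,\dot\gamma)$ are constant, and
$$
        \dot x^2+\dot y^2+\dot r^2+V^{-1}r^2\dot\vartheta^2=E^2+cV^{-1}\le E^2+|c| .
$$
On a bounded parameter interval this bounds $\dot x,\dot y,\dot r$, then $x,y,r$, and finally $r\dot\vartheta$ and $\dot t=EV-2x\dot y$. So $\dot\gamma$ stays in a compact subset of $T\R^5$, and $g$ is geodesically complete.

On the closed curve given by $r=0$, $x=2\cos\alpha$, $y=2\sin\alpha$ and $t=-xy$, we have $dt+2x\,dy=4\,d\alpha$. Its velocity has squared norm $-16+4<0$.
\end{proof}

For the second example, let $X=T^*S^2$ carry the Eguchi--Hanson metric \cite{EguchiHanson},
$$
        g_X=\frac{dr^2}{1-r^{-4}}+\frac{r^2}4\Bigl(\sigma_1^2+\sigma_2^2+(1-r^{-4})\sigma_3^2\Bigr),\qquad r\ge1,
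$$
which is complete and Ricci-flat. Here the $\sigma_i$ are left-invariant forms on $SO(3)$, $\sigma_1^2+\sigma_2^2$ is the unit round metric of $S^2$, and $d\sigma_3=-\sigma_1\wedge\sigma_2$. The function $r$ is smooth on $X$, and $\{r=1\}$ is the zero section. In the orthonormal coframe $e^0,\dots,e^3$ proportional to $dr,\sigma_1,\sigma_2,\sigma_3$, consider the well-known harmonic form
$$
        F=d(r^{-2}\sigma_3)=-4r^{-4}\bigl(e^0\wedge e^3+e^1\wedge e^2\bigr).
$$
It extends smoothly over the zero section, because $(r^{-2}-1)\sigma_3$ and $d\sigma_3$ do. It is closed, and self-dual for one of the two orientations, hence coclosed. Its integral over the zero section is $\pm4\pi$. Therefore there is a principal $\R/4\pi\mathbb Z$-bundle $Y\to X$ with Euler number $\pm1$ and with a connection form $\eta$ satisfying $d\eta=F$. The manifold $Y$ deformation retracts onto $S^3$, so it is simply connected.

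\begin{proposition}\label{prop:six}
On $\R\times Y$, let $W=1+4r^{-2}$ and
\begin{equation}\label{g6}
        g=-W\,dt^2+dt\otimes\eta+\eta\otimes dt+g_X .
\end{equation}
Then $g$ is Ricci-flat, geodesically complete and chronological. The Killing field $\partial_t$ is everywhere timelike, and $g$ has a closed null curve.
\end{proposition}

\begin{proof}
Locally $\eta=dv+A$ with $dA=F$, so \eqref{g6} is a Brinkmann metric whose data are independent of $t$ and $v$. Such a metric is Ricci-flat if and only if
$$
        \Ric_{g_X}=0,\qquad d*F=0,\qquad \Delta_{g_X}W=-\tfrac12|F|^2 ;
$$
see \cite{GibbonsPope}. Only the last equation remains to be checked. We have $|F|^2=64r^{-8}$, while
$$
        \Delta_{g_X}W=r^{-3}\partial_r\bigl(r^3(1-r^{-4})\,\partial_rW\bigr)=-32r^{-8}.
$$

The Killing field $\partial_t$ is timelike because $W>0$. The generator $Z$ of the circle action is a null Killing field with closed orbits, and $g(Z,\cdot)=dt$. A timelike vector is never orthogonal to a nonzero null vector. Hence $t$ is strictly monotone along every timelike curve, and $g$ is chronological.

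Along a geodesic $\gamma$, the quantities
$$
        \dot t=g(\dot\gamma,Z),\qquad
        \eta(\dot\gamma)-W\dot t=g(\dot\gamma,\partial_t),\qquad
        g(\dot\gamma,\dot\gamma)
$$
are constant. Since $1\le W\le5$, it follows that $\dot\gamma$ is bounded for the complete Riemannian metric $dt^2+\eta^2+g_X$. Hence $g$ is geodesically complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For $n=4$ take \eqref{g5}. For $n\ge5$ take the product of \eqref{g6} with Euclidean $\R^{n-5}$, which is again chronological. Each of these spacetimes is simply connected, geodesically complete, stationary and Ricci-flat, and contains a closed causal curve. A product $(\R\times N,-dt^2+g_N)$ contains no such curve, because $t$ is strictly monotone along its causal curves.
\end{proof}

\begin{remark}\label{rem:open}
The bound $n\le9$ is used only in Lemma \ref{lem:growth}\textup{(ii)}, and that statement is false for $m>8$: the functions $u=e^{-s}$ and $P=2e^{-s}$ satisfy \eqref{ODE} with $\lambda=1-8/m$. We do not know the answer to Question \ref{question}\textup{(a)} for spacetimes of dimension at least eleven that are not globally hyperbolic. Since our examples contain closed causal curves, they also leave open whether the splitting holds for globally hyperbolic spacetimes, or for chronological spacetimes of dimension five.
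\end{remark}

\end{document}
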